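# Singularities of sparse resultants in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the codimension-one singularities of the sparse resultant of $n+1$ polynomials in $n$ variables with arbitrary supports. These were previously classified only for $n=1$. We determine the singular strata caused by roots at infinity, with their branches and multiplicities. Along every other stratum the resultant has an ordinary multiple point, and four or more branches always come from an explicit determinantal condition. This fails for three branches, but for full-dimensional supports the only exception comes from the Hesse pencil. As an application we determine, in every dimension, the supports for which the plane projection of a generic complete intersection curve is nodal, a problem left open by Voorhaar.

## 1. Introduction

Let $n\ge1$, $M=\mathbb Z^n$, $T=(\mathbb C^*)^n$ and $\Omega=\{0,\dots,n\}$. Fix finite sets $A_0,\dots,A_n\subset M$. Let $V_i$ be the space of Laurent polynomials supported on $A_i$, and put $V=\bigoplus V_i$. The *resultant* $R\subset V$ is the closure of the set of systems with a root in $T$.

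For $I\subset\Omega$, let $L_I\subset M$ be generated by the differences $a-b$ with $a,b\in A_i$, $i\in I$. Let $G_I\subset T$ be its annihilator. We assume throughout that
$$L_\Omega=M,\qquad \operatorname{rk}L_I\ge |I|\quad\text{for all }I\ne\Omega. \tag{E}$$
Every sparse resultant hypersurface, other than a coordinate hyperplane, reduces to this case [Stu]. A subset $I\neq\Omega$ is *tight* if $\operatorname{rk}L_I=|I|$. The empty set and all $n$-element subsets are tight.

A *stratum* is an irreducible component of $\operatorname{Sing}R$ of codimension 2 in $V$. The strata are exactly the components of the non-normal locus of $R$. A *slice* along a stratum is the intersection of $R$ with a smooth surface germ transversal to the stratum at a general point. An *ordinary $m$-point* is a union of $m$ smooth, pairwise transversal branches. A *node* is an ordinary 2-point.

### Previous results

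For $n=1$, Statnik [St] gave conditions under which all slices are nodes. Esterov, Statnik and Voorhaar [ESV] then listed all strata and slices for $n=1$, and applied this to projections of curves in $(\mathbb C^*)^3$. Esterov, Vladimirov and Yuran [EVY] recently treated discriminants, again in one variable.

For $n\ge2$, I know only of results for special families or under sufficient conditions on the supports, such as [WZ] and [E1]. Voorhaar [V] counted the nodes of the plane projection of a generic complete intersection curve in $(\mathbb C^*)^{n+2}$ when that projection is nodal. She left open the problem of deciding when it is nodal.

### Results

Let $H$ be a possibly disconnected diagonalizable group of dimension $k$, and let $B_1,\dots,B_k$ be finite sets of its characters. Write $\mathrm{MV}_H(B_1,\dots,B_k)$ for the number of roots in $H$ of a generic system with these supports. By Bernstein's theorem [B], this is $|\pi_0H|$ times the normalized mixed volume of the $B_i$ modulo torsion.

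Let $w:M\to\mathbb Z$ be surjective. The *height* of $a\in A_i$ is $w(a)-\min w(A_i)$. Let $A_i^w$ be the set of points of height zero and $f_i^w$ the corresponding part of $f_i$. Define $L_I^w$ from the sets $A_i^w$ as above, and put $\delta_w(I)=|I|-\operatorname{rk}L_I^w$. Then $\delta_w(\Omega)\ge2$.

Call $w$ *admissible* if $\max_I\delta_w(I)=2$. Such a $w$ is a facet normal of $\sum\operatorname{conv}A_i$. Since $\delta_w$ is supermodular, there is a smallest set $I_w$ with $\delta_w(I_w)=2$. We define:

- the *core* of $w$, the family $(A_i^w)_{i\in I_w}$;
- $h_w$, the smallest positive height in the sets $A_i$, $i\in I_w$;
- $b_w=\mathrm{MV}_H(A_j^w:j\notin I_w)$, where $H$ has character group $\ker w/L^w_{I_w}$ and the sets are translated into $\ker w$;
- $S_w\subset V$, the closure of the set of systems for which $f_0^w,\dots,f_n^w$ have a common root in $T$.

**Theorem 1.** *Every stratum $S$ is of exactly one of the following kinds.*

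*(a) Interior. A general $f\in S$ has a finite number $m\ge2$ of roots in $T$, and the slice is an ordinary $m$-point.*

*(b) Boundary. A general $f\in S$ has no root in $T$, and $S=S_w$ for an admissible $w$.*

*For admissible $w$, the variety $S_w$ has codimension 2. Two such varieties coincide if and only if the cores coincide. The slice along $S_w$ consists of $b_{w'}$ branches of multiplicity $h_{w'}$ for each admissible $w'$ with the same core. In particular, $S_w$ is a stratum if and only if $\sum_{w'} b_{w'}h_{w'}\ge2$.*

The main problem is to determine $m$. A *determinantal datum* $\mathcal D$ consists of:

- a tight set $J$ and a subgroup $H\subset G_J$ of finite index;
- a nonempty set $K\subset\Omega\setminus J$;
- for each $i\in K$, a translate $B_i$ of the image of $A_i$ in the character group of $H$.

We require that $\Sigma=\bigcup_{i\in K}B_i$ has exactly $|K|+1$ elements, and that
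$$\Big|\bigcup_{i\in K'}B_i\Big|\ge|K'|+2\qquad\text{for }\varnothing\ne K'\subsetneq K. \tag{H}$$
If $x$ is a root of $f_J=(f_j)_{j\in J}$, then $f_J$ vanishes on all of $xH$. On this coset the $f_i$, $i\in K$, become $|K|$ linear forms in the $|K|+1$ characters $\Sigma$. Requiring these forms to be dependent defines an irreducible variety $S(\mathcal D)\subset V$; the precise definition is in §3. Put
$$\mu(\mathcal D)=\mathrm{MV}_H\big(\underbrace{\Sigma,\dots,\Sigma}_{|K|-1},\ (A_i)_{i\notin J\cup K}\big).$$
An interior stratum with $m$ branches is *determinantal* if it equals $S(\mathcal D)$ for some datum with $\mu(\mathcal D)=m$.

**Theorem 2.** *Let the supports be arbitrary, subject to* (E).

*(a) If $\mu(\mathcal D)\ge2$, then $S(\mathcal D)$ is an interior stratum with $m\ge\mu(\mathcal D)$.*

*(b) Every interior stratum with $m\ge4$ is determinantal.*

*(c) Every interior stratum with $m=3$ is determinantal, unless there is a tight set $J$ with one of the following properties:*

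- *$M/L_J$ has an element of order 3;*
- *for some tight $I\supsetneq J$, the sets $A_i$, $i\in I\setminus J$, have mixed volume 3 with respect to the lattice $(L_I/L_J)/\text{torsion}$.*

For a triangle $\Delta=\{a,b,c\}$, put $\Sigma(\Delta)=\{3a,3b,3c,a+b+c\}$. This is the support of the Hesse pencil.

**Theorem 3.** *Suppose every $A_i$ is $n$-dimensional. There is an interior stratum with $m\ge3$ if and only if one of the following holds with $\mu\ge3$. Every such stratum arises from one of these cases with $m=\mu$.*

1. *Some $n$ of the supports translate into a sublattice of index $\mu$, and the last lies in two cosets of it.*
2. *After translations, the union $\Sigma$ of the supports has $n+2$ points, and any $n$ of the supports cover $\Sigma$. Here $\mu$ is the normalized volume of $\Sigma$.*
3. *Some $n$ of the supports are translates of one $(n+1)$-point set $\Sigma$. Here $\mu=\mathrm{MV}(\Sigma,\dots,\Sigma,A_j)$, where $A_j$ is the last support.*
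4. *(Hesse case.) $n=2$, one support is a triangle $\Delta$, and the other two translate into $\Sigma(\Delta)$. Here $\mu=3$.*

Now suppose all the polytopes $\operatorname{conv}A_i$ have the same normal fan. This includes the case $n=1$ and the case of equal supports. The admissible $w$ are then the facet normals, with $I_w=\Omega$ and $b_w=[\ker w:L^w_\Omega]$. Translate the supports so that $0\in A_i^w$. Call $w$ *good* if $h_w=1$ and either

- $b_w=1$; or
- $b_w=2$, and there are points $a\in A_i$, $b\in A_j$ of height one with $i\ne j$ and $a-b\notin L^w_\Omega$.

**Corollary 4.** *If the polytopes have the same normal fan, then all slices of $R$ are nodes if and only if every facet normal is good and no case of Theorem 3 holds with $\mu\ge3$.*

**Corollary 5.** *Let the finite sets $\tilde A_i\subset\mathbb Z^n\times\mathbb Z^2$ project onto the $A_i$. Let $Y\subset(\mathbb C^*)^2$ be the closure of the projection of the curve defined by generic polynomials with supports $\tilde A_i$. Then every singularity of $Y$ is a slice of $R$.*

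*Suppose all $\tilde A_i$ equal $\tilde A$, with projection $A$. Then $Y$ has a singularity other than a node if and only if one of the following holds:*

*(i) some facet normal $w$ of $A$ is not good, and the preimage of $A^w$ in $\tilde A$ has dimension $n+1$;*

*(ii) $A$ has $n+2$ points and normalized volume at least 3, and two distinct fibres of $\tilde A\to A$ have positive mixed area.*

This solves Voorhaar's problem. Assumption (E) costs nothing here: replacing $\mathbb Z^n$ by the lattice generated by the differences of a full-dimensional $A$ does not change $Y$.

**What is not proved.** For lower-dimensional supports I do not classify the exceptional triple points allowed by Theorem 2(c). Such points exist; see §5. For boundary strata I compute branches, multiplicities and tangent lines, but not Puiseux exponents. Components of $\operatorname{Sing}R$ of higher codimension are not studied.

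## 2. Proof of Theorem 1

For a finite set $B$ of characters, let $\varphi_B(x)$ be the projective point $(x^a)_{a\in B}$, and put $\varphi_i=\varphi_{A_i}$. Thus $\varphi_i(x)=\varphi_i(y)$ if and only if $y/x\in G_i$. Differentials are logarithmic: $df_i(x)=\sum f_ax^a\,a\in M\otimes\mathbb C$. As $f_i$ ranges over the polynomials vanishing at $x$, this vector ranges over $L_i\otimes\mathbb C$.

We use the defect form of **Rado's theorem** [R]: for generic vectors $v_i$ in subspaces $U_i$, the space of linear relations among the $v_i$ has dimension $\max_I\big(|I|-\dim\sum_{i\in I}U_i\big)$.

### Dimension counts

Put $D_I=\sum_{i\in I}|A_i|$ and $D=\dim V$. Let $\mathcal P_{I,J}$ be the set of triples $(x,y,f_I)$ such that $x,y\in T$ are roots of $f_I$ and $\{i\in I:\varphi_i(x)=\varphi_i(y)\}=J$. The two points impose one condition on $f_i$ if $i\in J$, and two otherwise. Hence $\mathcal P_{I,J}$ is a vector bundle over an open subset of $T\times G_J$. If it is nonempty, then
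$$\dim\mathcal P_{I,J}=D_I+2(n-|I|)+|J|-\operatorname{rk}L_J. \tag{1}$$
In particular, systems with two marked distinct roots in $T$ form a family of dimension at most $D-2$. Equality requires $J$ to be tight.

Let $X$ be a smooth projective toric variety whose fan refines the normal fans of all the $A_i$. Let $W\subset X\times V$ be the incidence variety of roots in $X$. It is a vector bundle over $X$ of total dimension $D-1$, and the projection $\pi:W\to R$ is proper. The part $W_w$ over a codimension-one orbit $O_w$ has dimension $D-2$. Together with (1), this shows that $\pi$ is birational.

Two further families have dimension at most $D-3$:

- systems with a root $x\in T$ and a tangent direction $v$ killed by all $df_i(x)$;
- systems with a root $x\in T$ and a root $\xi\in O_w$.

In each case, let $J$ be the set of $i$ for which only one condition is imposed on $f_i$. In the first case $v$ annihilates $L_J$. In the second, $L_J\subset\ker w$ and $\xi$ agrees with $x$ on $L_J$. So $J\ne\Omega$, and the dimension is at most
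$$n+(n-1-\operatorname{rk}L_J)+D-2(n+1)+|J|\le D-3.$$

Let $S\subset R$ be any irreducible subvariety of dimension $D-2$, and let $f\in S$ be general. Each point of $\pi^{-1}(f)$ is a general point of a divisor of $W$ dominating $S$. Thus the fibre is finite. By the bounds above, it lies entirely in $T$ or entirely in the orbits $O_w$. Let $N\subset V^*$ be the conormal plane of $S$ at $f$.

### Roots in the torus

At each root $x$ the vectors $df_i(x)$ have rank $n$, so they satisfy a relation $\sum\lambda_i(x)\,df_i(x)=0$ that is unique up to scale. Hence $\pi$ is an immersion at $(x,f)$. The corresponding smooth branch of $R$ contains $S$ and has conormal vector
$$\nu(x)=\big(\lambda_i(x)x^a\big)_{i\in\Omega,\ a\in A_i}\in N.$$

For distinct roots $x,y$, put $J(x,y)=\{i:y/x\in G_i\}$. By (1):

> **(G)** The set $J(x,y)$ is tight, and $(x,y,f)$ is a general point of a component of $\mathcal P_{\Omega,J(x,y)}$. In particular, $y/x$ is general in a component of $G_{J(x,y)}$.

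By (G) and Rado's theorem, the vectors $df_j(x)$, $j\in J(x,y)$, are independent. If $\nu(x)$ and $\nu(y)$ were proportional, then $\lambda(x)$ would be supported in $J(x,y)$, a contradiction. So the branches are pairwise transversal, which proves (a).

### Roots at infinity

Translate the supports so that $0\in A_i^w$. In a chart $O_w\times\mathbb C$, write $f_i=\sum_k s^kf_{i,k}(\xi)$ with $f_{i,0}=f_i^w$.

The map $W_w\to S_w$ is generically finite exactly when the vectors $df_i^w(\xi)$ generically have rank $n-1$. By Rado's theorem, this means that $w$ is admissible. In that case $N$ consists of the vectors $(\lambda_i\xi^a)_{a\in A_i^w}$ with $\sum\lambda_i\,df_i^w(\xi)=0$.

Put $I=I_w$. Rado's theorem, applied to $I$ and to the sets $\Omega\setminus\{i\}$, shows that this two-dimensional space of relations has support exactly $I$. Hence $S_w$ determines the core. Conversely, the systems whose core polynomials have a common root form an irreducible set of codimension at least 2. Its closure contains $S_w$ and therefore equals it. So the core determines $S_w$.

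Consider the torus with character lattice $L_I^w$. The count (1) there shows that systems with two distinct roots of the core have dimension at most $D-4+\max_{J\subsetneq I}\delta_w(J)\le D-3$. So the core of a general $f\in S_w$ has exactly one root in this torus. The remaining polynomials are generic, and hence $f$ has $b_w$ roots in $O_w$. (This count is known; see [V, §2.2].)

Let $U$ be a surface germ transversal to $S_w$ at $f$. By the implicit function theorem, $\pi^{-1}(U)$ near $(\xi,f)$ is a smooth curve $(\xi(s),s,f(s))$. For $i\in I$, add the number $\sum_{k>0}s^kf_{i,k}(s)(\xi(s))$ to the constant term of $f_i(s)$. The core of the resulting system vanishes at $\xi(s)$, so this system lies in $S_w$. Therefore, if $\Phi$ vanishes on $S_w$ and $d\Phi_f$ corresponds to $\lambda$, then
$$\Phi(f(s))=-s^{h_w}\sum_{i\in I}\lambda_if_{i,h_w}(\xi)+O(s^{h_w+1}). \tag{2}$$
The coefficients of positive height are generic and independent of $\xi$ and $\lambda$. So the leading term is nonzero for some $\lambda$. Two such functions $\Phi$ form coordinates on $U$, and the arc has order $h_w$.

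Near $f$, the variety $R$ is smooth off $S_w$. The finite birational map $\pi$ is an isomorphism there. Consequently $R\cap U$ is reduced, and these arcs parametrize its distinct branches injectively. This proves Theorem 1. Formula (2) also gives the tangent line of each branch. ∎

## 3. Determinantal strata

Fix a datum $\mathcal D$. For $x\in T$ and $i\in K$, the function $g\mapsto f_i(xg)$ on $H$, multiplied by the translating character, is a linear form on $\mathbb C^\Sigma$ supported on $B_i$.

Let $\mathcal I$ be the set of triples $(x,\ell,f)$ such that:

- $f_J(x)=0$;
- $\ell\subset\mathbb P(\mathbb C^\Sigma)$ is a line on which no two coordinates are proportional;
- the forms indexed by $K$ vanish on $\ell$.

This is a vector bundle over an irreducible base, of dimension
$$n+2(|K|-1)+D-|J|-2|K|=D-2+\dim H.$$
Define $S(\mathcal D)$ as the closure of its image in $V$.

**Proof of Theorem 2(a).** We claim that at a general point of $\mathcal I$, every proper subfamily of the forms is independent. Suppose instead that $K'\subsetneq K$ is minimally dependent. Put
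$$k=|K'|,\qquad b=\Big|\bigcup_{K'}B_i\Big|,\qquad D'=\sum_{K'}|B_i|.$$
Minimally dependent tuples of forms vary in dimension at most $D'-b+k-1$. Each has a kernel of dimension $b-k+1$ in $\mathbb C^b$. So such tuples, together with two vectors of the kernel, vary in dimension at most $D'+b-k+1$. On the other hand, two general vectors together with forms vanishing on them vary in dimension $D'+2b-2k$. Thus $b\le k+1$, contradicting (H).

It follows that $x$ and $f$ determine $\ell$. Near $x$, the zero set of the general $f_J$ is $xH$. Hence $\dim S(\mathcal D)=D-2$.

At a general point of $\mathcal I$, the line $\ell$ and the polynomials $f_i$, $i\notin J\cup K$, are generic. So $f$ has exactly $\mu(\mathcal D)$ roots in $xH$. If $\mu(\mathcal D)\ge2$, then §2 shows that $S(\mathcal D)$ is an interior stratum with at least that many branches. ∎

## 4. Four roots force a determinant

Fix an interior stratum $S$ and a general $f\in S$, with roots $x_1,\dots,x_m$ and conormal plane $N$. When indexing coefficients we regard the $A_i$ as disjoint.

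### 4.1. The conormal line

*The support of $\lambda(x)$ is the same for all roots.* To see this, consider the antiholomorphic involution $(x,y,f)\mapsto(\bar y,\bar x,\bar f)$. It sends $t=y/x$ to $1/\bar t$, which lies in the same component of $G_{J(x,y)}$. So it preserves the component in (G). If $\lambda_i(x)$ vanishes identically on that component, then so does $\lambda_i(y)$.

Call this common support $P$. Let $l_a$ be the coordinate function on $N$ indexed by $a$. Each root $x$, with $\nu=\nu(x)$, satisfies
$$x^{a-b}=l_a(\nu)/l_b(\nu)\qquad(a,b\in A_i,\ i\in P). \tag{3}$$
Let $J$ be the set of $i\in P$ for which the forms $l_a$, $a\in A_i$, are all proportional. Put $K=P\setminus J$. The vectors $\nu$ of any two roots span $N$, so $J=J(x,y)\cap P$. Since $P\not\subset J(x,y)$, the set $K$ is nonempty.

**Lemma 4.1.** *There is a set $Z\subset T$, containing the roots, with the following properties.*

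*(a) Each $x\in Z$ satisfies* (3) *for some $\nu\in N$.*

*(b) The set $J$ is tight. As $f$ varies, the ratios of points of $Z$ include a dense subset of a component of $G_J$.*

*(c) If $P\neq\Omega$, then $P$ is tight, and all but finitely many points of $\mathbb P(N)$ occur in (a).*

*Proof.* If $P=\Omega$, take $Z$ to be the set of roots and use (G).

Suppose $P\ne\Omega$. The general tangent space of $S$ contains $V_i$ for every $i\notin P$, so $S$ is invariant under translation by these spaces. Vary these $f_i$, keeping $f_P$ and hence $N$ fixed. Since $df_i(x)(\delta x)=-\delta f_i(x)$, a root $x$ sweeps out a set of dimension at least $n+1-|P|$.

By (3), the point $[\nu(x)]\in\mathbb P(N)$ determines $x$ modulo $G_P$, and $\dim G_P\le n-|P|$. Hence $P$ is tight and $[\nu(x)]$ takes infinitely many values. The multiplicative relations among the left sides of (3) therefore hold identically among the right sides.

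So (3) defines a curve in $T/G_P$, parametrized by an open subset of $\mathbb P(N)$, on which $f_P$ vanishes. Let $Z$ be its preimage in $T$. The triples $(x,y,f_P)$ with general $x,y\in Z$ lie in $\mathcal P_{P,J}$ and vary in dimension $(D_P-2)+2(n+1-|P|)$. Comparison with (1) gives (b). ∎

### 4.2. Blocks

For $a\in A_i$ with $i\in K$, let $\theta(a)\in\mathbb P(N)$ be the zero of $l_a$. Let $\Theta$ be the set of these zeros. Take the finest partition $\Theta=\Theta_1\sqcup\dots\sqcup\Theta_c$ into *blocks* such that each $\theta(A_i)$ lies in one block. This combinatorial structure is the same for all general $f$.

Let $\mathbb Z^A_0$ be the group of integer vectors on $\bigsqcup_{i\in K}A_i$ with sum zero on each $A_i$. Let $\mathbb Z^\Theta_0$ be the group of integer vectors on $\Theta$ with sum zero on each block. The map $\theta_*:\mathbb Z_0^A\to\mathbb Z_0^\Theta$ is onto.

Let $L\subset M$ be generated by $L_J$ and the elements $\sum\kappa_aa$ with $\kappa\in\ker\theta_*$. Let $H\subset G_J$ be its annihilator. By (3), the characters in $L$ are constant on $Z$. So $Z$ lies in one coset of $H$, and Lemma 4.1(b) shows that $H$ has finite index in $G_J$.

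We obtain a homomorphism
$$\varepsilon:\mathbb Z^\Theta_0\to M/L,\qquad \theta(a)-\theta(b)\mapsto a-b\quad(a,b\in A_i),$$
with image $L_P/L$. If $x,x'\in Z$ correspond to $\nu,\nu'$, and $l_\theta$ is any nonzero form vanishing at $\theta$, then
$$(x'/x)^{\varepsilon(\kappa)}=\prod_\theta\big(l_\theta(\nu')/l_\theta(\nu)\big)^{\kappa_\theta}. \tag{4}$$
Put $\Lambda=\ker\varepsilon$ and $d=\operatorname{rk}\Lambda$.

**Lemma 4.2.** *If $S$ is not determinantal, then $P=\Omega$ and $d\ge c+1$.*

*Proof.* Choose $\theta_j\in\Theta_j$ and put $\Sigma_j=\{\varepsilon(\theta-\theta_j):\theta\in\Theta_j\}$. By (4), these characters take distinct values at $x_2/x_1$. If $\theta(A_i)\subset\Theta_j$, then the image of $A_i$ translates into $\Sigma_j$. On $x_1H$ the polynomial $f_i$ becomes a linear form vanishing at $\varphi_{\Sigma_j}(1)$ and $\varphi_{\Sigma_j}(x_2/x_1)$.

Let $\varnothing\ne K'\subsetneq K$ belong to one block. We claim that
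$$\Big|\bigcup_{i\in K'}\theta(A_i)\Big|\ge|K'|+2. \tag{5}$$
Otherwise the forms indexed by $K'$ are dependent. The vectors $df_i(x_1)$, $i\in K'$, are then dependent modulo $L_J\otimes\mathbb C$. This space is spanned by the $df_j(x_1)$, $j\in J$, because they are independent and $J$ is tight. We get a relation supported in $J\cup K'\subsetneq P$, a contradiction.

If $c=1$, then $|\Theta|\ge|K|+1$. This follows from (5), or from the definition of $K$ when $|K|=1$. Suppose equality holds. Then $J,H,K,\Sigma_1$ form a datum $\mathcal D$. Take a general $f\in S$, a point $x\in x_1H$, and the line through $\varphi_{\Sigma_1}(x_1/x)$ and $\varphi_{\Sigma_1}(x_2/x)$. These triples form a family of dimension $D-2+\dim H$ in $\mathcal I$, which is therefore dense. So $S=S(\mathcal D)$. All roots lie in $x_1H$, so $m=\mu(\mathcal D)$ and $S$ is determinantal.

In every other case we have $|\Theta|\ge|K|+2c$, using (5) when $c\ge2$.

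If $P\neq\Omega$, then (4) and Lemma 4.1(c) show that $\varepsilon$ is injective. Hence $|\Theta|-c=\operatorname{rk}(L_P/L)=|K|$, a contradiction. So $P=\Omega$. Now $|\Theta|-c-d=n-|J|=|K|-1$, which gives $d\ge c+1$. ∎

### 4.3. A differential identity

Assume $P=\Omega$ and $m\ge3$, and put $r=n-|J|=|K|-1$. Pass to an irreducible étale cover $\tilde S$ of an open subset of $S$ on which the roots are regular maps. Let $F=\mathbb C(\tilde S)$.

Scale the vectors $\nu_k=\nu(x_k)$ so that $\nu_k=\nu_1+\tau_k\nu_2$ for $k\ge3$, with $\tau_3=1$. The elements $\tau_k\in F^*$ are distinct. Put $q_a=l_a(\nu_2)/l_a(\nu_1)$. This depends only on $\theta(a)$, and different points $\theta$ give different values $q_\theta$. For $a,b\in A_i$ with $i\in K$,
$$(x_2/x_1)^{a-b}=\frac{q_a}{q_b},\qquad (x_k/x_1)^{a-b}=\frac{1+\tau_kq_a}{1+\tau_kq_b}. \tag{6}$$

Let $E=(M/L_J)\otimes F$. By (G), the map $a\mapsto d\log(x_2/x_1)^a$ embeds $E$ in the space of differentials of $F$. We identify $E$ with its image. Put $\omega_a=d\log q_a$, so that $\omega_a-\omega_b=a-b$ for $a,b\in A_i$.

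The next lemma is modelled on a fact of web geometry: four foliations of a surface determine a projective structure.

**Lemma 4.3.** *All $\omega_a$ lie in $E$, and there exist $\Psi\in\operatorname{End}E$ and $\zeta_i\in E$ such that*
$$(q_a-\Psi)\,\omega_a=(1+q_a)\,\zeta_i\qquad(a\in A_i,\ i\in K). \tag{7}$$
*If $m\ge4$, then all the $\zeta_i$ are equal.*

*Proof.* Put $\rho_a=l_a(\nu_1)f_a$. Since $x_1$ and $x_2$ are roots, $\sum_{A_i}\rho_a=\sum_{A_i}\rho_aq_a=0$. Define vectors of $E$ by
$$p_i=\sum_{A_i}\rho_a\,a,\qquad p_i'=\sum_{A_i}\rho_aq_a\,a.$$
Then $p_i$, $p_i'$ and $p_i+\tau_kp_i'$ are the images of $\lambda_i\,df_i$ at $x_1$, $x_2$ and $x_k$ respectively. Each of these families consists of $r+1$ vectors that span $E$ and have sum zero. So $\Psi p_i=p_i'$ defines an endomorphism, and $1+\tau_k\Psi$ is invertible.

Fix $k\ge3$. Put $\tau=\tau_k$ and $\sigma=d\log\tau$, and let $\beta$ be the $F$-linear map $a\mapsto d\log(x_k/x_1)^a$ on $E$. By (6),
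$$\beta(p_i+\tau p_i')=\sum_{A_i}\rho_a\,d(1+\tau q_a)=\tau\sum_{A_i}\rho_aq_a\omega_a=\tau p_i'.$$
Hence $\beta=\tau\Psi(1+\tau\Psi)^{-1}$. Using (6) again,
$$\frac{\tau q_a}{1+\tau q_a}(\omega_a+\sigma)-\frac{\tau q_b}{1+\tau q_b}(\omega_b+\sigma)=\beta(\omega_a-\omega_b).$$
Since $q$ takes at least two values on $A_i$, this gives $\omega_a+\sigma\in E$. We also have the identity
$$\frac{\tau q}{1+\tau q}-\tau\Psi(1+\tau\Psi)^{-1}=\frac{\tau}{1+\tau q}(1+\tau\Psi)^{-1}(q-\Psi). \tag{8}$$
Together these show that
$$(q_a-\Psi)(\omega_a+\sigma)=(1+\tau q_a)\,\eta_i,$$
with $\eta_i$ independent of $a\in A_i$. For $k=3$ we have $\sigma=0$, and this is (7).

For $k=4$, substituting (7) gives
$$(1+q)\zeta_i+(q-\Psi)\sigma=(1+\tau q)\eta_i$$
at two values of $q$, and hence for all $q$. Setting $q=-1/\tau$ yields $(\tau-1)\zeta_i=(1+\tau\Psi)\sigma$. The right side does not depend on $i$, and $\tau\ne1$. ∎

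**Lemma 4.4.** *If all the $\zeta_i$ are equal, then $S$ is determinantal.*

*Proof.* Let $\zeta$ be the common value, and suppose $S$ is not determinantal. By Lemma 4.2, $d\ge c+1\ge2$.

For $\kappa\in\Lambda$ and a new variable $s$, put
$$Q_\kappa=\prod_\theta(1+sq_\theta)^{\kappa_\theta}.$$
By (4), we have $\sum\kappa_\theta\omega_\theta=0$, and $Q_\kappa=1$ at $s=0,1,\infty$. Apply (8) with $s$ in place of $\tau$, and then use (7) and $\sum\kappa_\theta=0$. On $\tilde S\times\mathbb P^1$ this gives
$$d\log Q_\kappa=\Big(\sum_\theta\frac{\kappa_\theta q_\theta}{1+sq_\theta}\Big)\Big(ds+s(1-s)(1+s\Psi)^{-1}\zeta\Big).$$
The second factor does not depend on $\kappa$. So the image of the rational map
$$(Q_\kappa):\tilde S\times\mathbb P^1\dashrightarrow\operatorname{Hom}(\Lambda,\mathbb C^*)$$
is a single curve. Let $C$ be its smooth projective model. Each general point of $\tilde S$ gives a nonconstant map $\psi:\mathbb P^1\to C$, of some fixed degree $e$. In particular $C\cong\mathbb P^1$.

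Let $\Pi\subset C$ be the set of zeros and poles of the characters $\kappa\in\Lambda$. Let $\Theta'\subset\Theta$ be the union of the supports of the elements of $\Lambda$. Then
$$\psi^{-1}(\Pi)=\{-1/q_\theta:\theta\in\Theta'\}.$$
The group $\Lambda$ embeds in the divisors of degree zero supported on $\Pi$, so $|\Pi|\ge d+1$. By the Riemann–Hurwitz formula, the number of branch points of $\psi$ outside $\Pi$ is at most
$$B=|\Theta'|-2-(|\Pi|-2)e.$$

There are finitely many covers of given degree with given branch points. Moreover, $\psi(0)$, $\psi(1)$ and $\psi(\infty)$ lie in the fixed finite subset of $C$ above the identity. So the branch points determine $\psi$, as a function of $s$, up to finitely many choices. Hence the functions $q_\theta$, $\theta\in\Theta'$, generate a field of transcendence degree at most $B$.

By (6) and (G), all the $q_\theta$ together generate a field of transcendence degree at least $r$. Thus $r\le|\Theta|-2-(|\Pi|-2)e$. Since $|\Theta|=r+c+d$, we obtain
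$$(d-1)e\le(|\Pi|-2)e\le c+d-2\le2d-3.$$
Therefore $e=1$. Then $|\Theta'|=|\Pi|$ and $B=0$, so $q_\theta$ is constant for every $\theta\in\Theta'$.

Since $d>c$, some block contains three elements of $\Theta'$. The images under $\varepsilon$ of their differences are constant on the general point $x_2/x_1$ of a component of $H$. They are therefore torsion characters, and their values at $x_2/x_1$ and $x_3/x_1$ have modulus one. By (4), the three distinct numbers $q_\theta$ have the same $|q_\theta|$ and the same $|1+q_\theta|$. But two circles with different centres meet in at most two points. This is a contradiction. ∎

The last step is a form of Statnik's unit-circle lemma [St]. Lemmas 4.2–4.4 prove Theorem 2(b). ∎

## 5. Three roots

The following lemma uses the classical uniform position argument. Compare Esterov's theorem on the monodromy of sparse systems [E2].

**Lemma 5.1.** *Let $u$ be a rational self-map of a torus $T'$, and let $B_1,\dots,B_k$ be finite sets of characters. Suppose that:*

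- *for each $i$ and general $t$, the images of $1,t,u(t)$ under $\varphi_{B_i}$ are distinct and collinear;*
- *the differences within the $B_i$ generate a lattice $L'$ of rank $k$;*
- *for $0<j<k$, the differences within any $j$ of the sets generate a lattice of rank greater than $j$.*

*Then the mixed volume $v$ of the $B_i$ with respect to $L'$ is 1 or 3.*

*Proof.* The rank conditions give $v\ge1$. Assume $v\ge2$. In the torus $T''$ with character lattice $L'$, let $C$ be the curve defined by generic polynomials supported on $B_2,\dots,B_k$.

By the count (1), the family of pairs of points on these curves has only one component of top dimension. So $C$ is irreducible. Imposing also $\varphi_{B_1}(x)=\varphi_{B_1}(y)$ with $x\ne y$ replaces $L_J$ by $L_{J\cup\{1\}}$ in (1), and leaves only finitely many pairs on a general $C$. So $\varphi_{B_1}$ maps $C$ birationally onto a curve of degree $v$.

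Take two points $x,y$ of a general hyperplane section. Their ratio is general in $T''$. Lift it to a general $t\in T'$, and let $z\in T''$ be $x$ times the image of $u(t)$. By collinearity, $z$ is a third point of the section. Thus $v\ge3$.

Suppose there is a fourth point $z'$. The monodromy of hyperplane sections is the full symmetric group, and a small loop around a general tangent hyperplane acts as a transposition [ACGH, III.1]. A conjugate of this loop exchanges $z$ and $z'$ while $x$ and $y$ trace contractible loops in $C$. The loop traced by $y/x$ then lifts to a closed loop in $T'$. After a small perturbation, $u$ is regular along it. So $z$ returns to itself, a contradiction. ∎

**Proof of Theorem 2(c).** Let $S$ be non-determinantal with exactly three roots $x,y,z$. By Lemma 4.2, $P=\Omega$. By Lemma 4.4, $E\ne0$, so $|J|<n$. Put $t=y/x$ and $u=z/x$.

Since $\nu_3=\nu_1+\nu_2$, the images of $1,t,u$ under each $\varphi_i$, $i\in K$, are distinct and collinear. Conversely, if $u'\in G_J$ is collinear with $1$ and $t$ under all these maps, then $xu'$ is a root. So $u$ is the only such point other than $1$ and $t$. In particular, it is a rational function of $t$.

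Take a general $t$ whose coordinates have modulus one; such points are Zariski dense in each component of $G_J$. Conjugating the triple $(1,t,u)$ and multiplying by $t$ gives the collinear triple $(t,1,t\bar u)$. Hence $u=t\bar u$. Conjugation acts on $\pi_0G_J$ by inversion, so $[t]=[u]^2$ in this group. By symmetry $[u]=[t]^2$, and therefore $[t]^3=1$.

If $[t]\ne1$, then $M/L_J$ has an element of order 3.

Otherwise $t$ and $u$ lie in the identity component $T'$ of $G_J$. Choose a minimal tight set $I\supsetneq J$ and apply Lemma 5.1 to the images of the $A_i$, $i\in I\setminus J$. Since $P=\Omega$, the differentials $df_i$, $i\in I$, are independent at $x$ and at $y$. These two points therefore give two distinct isolated roots in $T''$. So $v\ge2$, and hence $v=3$. ∎

**Example (the Hesse stratum).** In case 4 of Theorem 3, the map $\varphi_\Delta=(X_1:X_2:X_3)$ embeds $T$ in $\mathbb P^2$. On a general line $c_1X_1+c_2X_2+c_3X_3=0$, the three cubes $X_i^3$ are independent, and
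$$c_1^3X_1^3+c_2^3X_2^3+c_3^3X_3^3=3c_1c_2c_3\,X_1X_2X_3.$$
So the four monomials of $\Sigma(\Delta)$ span a three-dimensional space of cubics on the line, and any three of them form a basis.

Up to scale, one member of this space vanishes at two general points $x,y$ of the line. It has a third zero $z\in T$. Thus a general system vanishing at $x$ and $y$ has exactly the roots $x,y,z$. By (1), these systems form a stratum with $m=3$. When the other two supports both equal $\Sigma(\Delta)$, none of cases 1–3 holds, so this stratum is not determinantal.

**Example (lower-dimensional supports).** Let $n=3$, with variables $s,y_1,y_2$, and take the supports
$$\{1,s^3\},\quad\{sy_1,y_2,1\},\quad\{y_1,sy_2,1\},\quad\{y_1,y_2,s\}.$$
After scaling, the last three equations read $(s\,\mathrm{Id}+B)(y_1,y_2,1)^{\mathsf T}=0$, where $B$ has zero diagonal. The determinant $\det(s\,\mathrm{Id}+B)$ has no $s^2$ term. Its proportionality to $f_0$ is therefore a condition of codimension 2, and it gives three roots.

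No two of the trinomials share a difference of exponents, even modulo the exponent of $s^3$. It follows that the only datum with $\mu\ge2$ is the one giving $\{f_0=0\}$. So this triple point is not determinantal either.

## 6. Proof of Theorem 3

For full-dimensional supports, the tight sets are $\varnothing$ and the $n$-element subsets. Data with $|J|=n$ give case 1. If $J=\varnothing$, then $|\Sigma|\ge n+1$, so $|K|$ is $n+1$ or $n$. These give cases 2 and 3. By Theorem 2 and the Hesse example, it remains to show that a non-determinantal stratum with $m=3$ belongs to case 4.

By §5, such a stratum has $P=\Omega$ and $J=\varnothing$. Any two roots are general in $T^2$ and determine the third. We thus have a $T$-equivariant rational operation $z=x*y=x\,u(y/x)$ whose graph is symmetric in $x,y,z$. Lemmas 6.1 and 6.2 below hold for any such operation.

Call an $n$-dimensional finite set $B\subset M$ *aligned* if $\varphi_B(x),\varphi_B(y),\varphi_B(z)$ are collinear. All the $A_i$ are aligned. By the trisecant lemma, a general secant of an irreducible nondegenerate variety of codimension at least 2 meets it in only two points [CC, Proposition 2.6]. So an aligned set has at most $n+2$ points. Let $G_B$ be the finite annihilator of the differences of $B$.

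Call two aligned sets *equivalent* if they have translates whose union is aligned. If $0\in B$, collinearity means that
$$u^a=\frac{1+q_Bt^a}{1+q_B}\qquad(a\in B) \tag{9}$$
for a unique $q_B\in\mathbb C(t)^*$.

Once $\Psi$ is defined, the derivation of (7) uses only (6). It therefore attaches a vector $\zeta$ to every aligned set, and equivalent sets have the same vector. By Lemma 4.4, **the supports cannot all be equivalent to one aligned set.**

### The case $n=1$

Each $A_i$ has at most three points. By Lemma 5.1, applied as in §5, it has length 3 in its own lattice. So it is a translate of $k_i\{0,1,3\}$ for some integer $k_i\ne0$. Collinearity reads $1+t^{k_i}+u^{k_i}=0$. Since $u$ is rational in $t$, this forces $k_0=k_1=\pm1$. The supports are then equivalent, a contradiction.

### The case $n\ge3$

**Lemma 6.1.** *Let $n\ge2$, and let $B,B'$ be aligned sets containing $0$.*

*(a) If $q_{B'}/q_B$ has no zeros or poles on $T$, then $B$ and $B'$ are equivalent.*

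*(b) Otherwise, after possibly exchanging $B$ and $B'$, there are a prime divisor $\Gamma\subset T$ and an element $g\in G_B\setminus G_{B'}$ such that $\operatorname{ord}_\Gamma q_B>0$ and $\varphi_{B'}(\Gamma)$ lies on the line through $\varphi_{B'}(1)$ and $\varphi_{B'}(g)$.*

*Proof.* Write the collinearity relation as $\rho_xx^a+\rho_yy^a+\rho_zz^a=0$ for $a\in B$. Then $q_B(y/x)=\rho_y/\rho_x$. By symmetry, the same formula holds for every ordered pair. In particular,
$$q_B(t)\,q_B(t^{-1})=1,\qquad q_B(y/x)\,q_B(z/y)\,q_B(x/z)=1.$$

(a) Write $q_{B'}/q_B=\gamma t^e$. The identities give $\gamma^2=\gamma^3=1$, so $\gamma=1$. The relation for $B'$ thus has coefficients $(\rho_xx^e,\rho_yy^e,\rho_zz^e)$. Hence $B\cup(B'+e)$ is aligned.

(b) Choose $\Gamma$ along which $q_B$ and $q_{B'}$ have different orders. After exchanging the sets and inverting $\Gamma$ if necessary, we have $\operatorname{ord}_\Gamma q_B>0$. By (9),
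$$u^a-1=\frac{q_B}{1+q_B}(t^a-1)\qquad(a\in B).$$
So $u$ is regular at the general point of $\Gamma$, with a constant value $g\in G_B$. Since $n\ge2$, the divisor $\Gamma$ lies in neither of the finite groups $G_B$ and $G_{B'}$. Hence
$$\operatorname{ord}_\Gamma\frac{q_B}{1+q_B}=\min_{a\in B}\operatorname{ord}_\Gamma(u^a-1),$$
and the same holds for $B'$.

If $g\in G_{B'}$, then the functions $x^a-1$ generate the maximal ideal at $g$, whether $a$ runs over $B$ or over $B'$. The orders of $q_B$ and $q_{B'}$ would then agree. So $g\notin G_{B'}$. Restricting collinearity to $\Gamma$ gives the last assertion. ∎

The map $\varphi_{B'}$ has finite fibres, so (b) forces $\dim\Gamma=1$. For $n\ge3$ all aligned sets are therefore equivalent, a contradiction.

### The case $n=2$

Call a finite subgroup $G\subset T$ *compatible* if the operation descends to $T/G$. There are two sources of such groups.

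- If $\Sigma$ is an aligned four-point set, then Lemma 5.1 for $(\Sigma,\Sigma)$ shows that $\varphi_\Sigma(T)$ is a cubic surface. The point $\varphi_\Sigma(z)$ is the third point on the secant, so $G_\Sigma$ is compatible.
- For $j\neq k$, the pair $(A_j,A_k)$ has mixed volume 3 in its own lattice, as in §5. Modulo $G_{\{j,k\}}$, the point $z$ is the third root of $f_j=f_k=0$. So $G_{\{j,k\}}$ is compatible.

**Lemma 6.2.** *Let $g$ belong to a compatible subgroup, and let $B$ be aligned with $g\notin G_B$. Then $B$ is a triangle and $\Sigma(B)$ is aligned.*

*Proof.* We have $(gx)*y=\chi(g)(x*y)$ for an endomorphism $\chi$ of the subgroup. Equivariance and commutativity give $\chi(g)^2=g$. Symmetry in $x$ and $z$ gives $\chi(\chi(g))=g$. Hence $\chi(g)=g^2$ and $g^3=1$.

It follows that the triples $(g^kx,y,g^{-k}z)$, $k=0,1,2$, are all collinear under $\varphi_B$. Take three points of $B$ and decompose the corresponding vanishing determinant into characters of $k\in\mathbb Z/3$. If $g^a=g^b\ne g^c$, we obtain $(y/z)^{a-b}=1$, which is false. So $B$ has exactly three points, and $g$ takes distinct values on them.

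The even and odd terms of the determinant now vanish separately. With $X=\varphi_B(x)$, $Y=\varphi_B(y)$ and $Z=\varphi_B(z)$, this says
$$X_1Y_2Z_3+X_2Y_3Z_1+X_3Y_1Z_2=X_1Y_3Z_2+X_2Y_1Z_3+X_3Y_2Z_1=0.$$
These equations determine $Z$ from general $X$ and $Y$.

The operation of the Hesse example for $\Delta=B$ has the compatible group $G_{\Sigma(B)}/G_B$ of order 3, so it satisfies the same equations. The two operations therefore agree modulo $G_B$. In the Hesse example $\Sigma(B)$ is aligned, so it is aligned here too. ∎

No two supports are translates of one triangle. Otherwise the two polynomials would be proportional up to a monomial, contradicting $P=\Omega$.

**Suppose there is an aligned four-point set $\Sigma$.** We first show that every aligned $B$ with $G_\Sigma\subset G_B$ is equivalent to $\Sigma$. Passing to $T/G_\Sigma$, we may assume $G_\Sigma=1$.

If they are not equivalent, Lemma 6.1 gives a curve $\Gamma$ with $\operatorname{ord}_\Gamma q_B>0$. The embedding $\varphi_\Sigma$ identifies $\Gamma$ with the torus part of a line through $\varphi_\Sigma(1)$. Suppose the coordinates vanish at $k$ distinct points of this line. Taking divisors of characters gives a surjection $M\to\mathbb Z^{k-1}$.

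If $k\ge3$, then $k=3$ and this map is injective. The four coordinates would then have four distinct zeros, which is absurd. So $k=2$, and $\Gamma$ is a subgroup of $T$. But then $\Gamma=\Gamma^{-1}$, and the identity $q_B(t)q_B(t^{-1})=1$ forces $\operatorname{ord}_\Gamma q_B=0$. This contradiction proves the claim.

By Lemma 6.2 and the claim, every aligned four-point set is equivalent to $\Sigma$, and hence is a translate of it. A support equivalent to $\Sigma$ translates into $\Sigma$. A support not equivalent to $\Sigma$ is a triangle $\Delta$ for which $\Sigma(\Delta)$ is a translate of $\Sigma$. This determines $\Delta$ up to translation. So at most one support is of the second kind, and we know that at least one is. This is case 4.

**Suppose every aligned set is a triangle.** By Lemma 6.2, all compatible subgroups are trivial. Hence $\mathrm{MV}(A_0,A_2)=\mathrm{MV}(A_1,A_2)=3$ in $M$. Assume $0\in A_0\cap A_1$.

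By (1), each of the pairs $(f_0,f_2)$ and $(f_1,f_2)$ is generic. So $f_0$ and $f_1$ both have divisor $x+y+z$ on the irreducible curve $C=\{f_2=0\}\subset T$. Their ratio $h=f_1/f_0$ is a unit on $C$. At a puncture belonging to the edge of $A_2$ with normal $w$, its order is $\min w(A_1)-\min w(A_0)$.

The divisors of degree zero that are constant on each of the three groups of punctures form a group of rank 2. The divisors of monomials have finite index in it. So some positive power of $h$ is a constant times a monomial.

Restricting $\sum\lambda_i\,df_i=0$ to $C$ gives $\lambda_0/\lambda_1=-h$ at each root. Hence $q_{A_0}/q_{A_1}=h(y)/h(x)$, and a power of this function is a monomial in $t$. By Lemma 6.1(a), $A_0$ and $A_1$ are equivalent. They are then translates of one triangle, a contradiction. ∎

## 7. Proofs of the corollaries

**Corollary 4.** Theorem 3 handles the interior strata. Different facets have different cores. So by Theorem 1, the slice along $S_w$ is smooth or a node exactly when $h_w=1$ and either $b_w=1$, or $b_w=2$ and the two branches have distinct tangents.

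Suppose $h_w=1$ and $b_w=2$. The points of height one lie in two cosets of $L_\Omega^w$. Split the functional $\lambda\mapsto\sum\lambda_if_{i,1}(\xi)$ in (2) accordingly as $p+p'$. For the other branch, the functional is $\pm(p-p')$.

Any $n-1$ of the vectors $df_i^w(\xi)$ are independent, so the $\lambda_i$ are pairwise independent functionals on the plane of relations. The coefficients of height one are generic. Hence $p$ and $p'$ are independent exactly when the two cosets are represented in two different supports. This is the definition of a good facet normal. ∎

**Corollary 5.** We use the reduction of [St] and [ESV]. The polynomials $F_i$ define a map $\Phi:(\mathbb C^*)^2\to V$ by $y\mapsto(F_i(\cdot,y))_i$. For fixed $y$, the value $\Phi(y)$ depends linearly and surjectively on the coefficients.

By generic smoothness, a generic $\Phi$ avoids any prescribed subvariety of codimension 3 and is transversal to the smooth locus of $R$. It meets the strata transversally, and only at general points. The set $\Phi^{-1}(R)$ has pure dimension one, and all but finitely many of its points have a root in $T$ above them. Hence $Y=\Phi^{-1}(R)$, and its singularities are slices.

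Now let all the supports be equal. Only case 2 of Theorem 3 can have $\mu\ge3$. Its stratum is the locus where the $(n+1)\times(n+2)$ matrix of coefficients drops rank. The map $\Phi$ meets this stratum exactly when the system
$$\sum_i\lambda_iF_{i,a}(y)=0\qquad(a\in A)$$
has a solution in the torus of $\mathbb P^n\times(\mathbb C^*)^2$. This is a generic system. Its supports are the products of the standard $n$-simplex with the fibres $\tilde A_a$ of $\tilde A\to A$. Its mixed volume is the sum of $\mathrm{MV}(\tilde A_a,\tilde A_b)$ over unordered pairs $a\ne b$. This gives (ii).

The remaining non-nodal strata are the $S_w$ with $w$ not good. The map $\Phi$ meets $S_w$ exactly when the $n+1$ generic truncated equations have a root in the $(n+1)$-dimensional torus $O_w\times(\mathbb C^*)^2$. By Bernstein's theorem, this happens exactly when their common support has dimension $n+1$. This gives (i). ∎
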